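\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lip}{\operatorname{Lip}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title{Exact itinerary synchronization of typical orbits in directed networks of PWL systems with linear coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider discontinuous piecewise linear (PWL) systems, such as multiscroll oscillators, coupled linearly through all their state variables. The graph is any directed graph with a spanning tree, so rings and open rings are included. Itinerary synchronization has been observed numerically in such networks, and we prove an exact form of it. Take the initial conditions whose weighted mean has a bounded orbit, with a finite switching rate, that eventually stays where the nodes have the same vector field. Outside a set whose measure vanishes as the coupling grows, all nodes converge exponentially to one orbit and eventually reproduce its symbols without error. Locally, a coupling that is linear in the switching rate suffices. No periodicity, invariant measure or restriction on grazing is assumed. The main step shows that, along almost every bounded orbit, the derivative of the flow grows at most exponentially in time plus the number of switchings. For motions that keep visiting regions where the nodes differ, we rule out complete synchronization and, for the standard multiscroll family, bound the fraction of time with unequal symbols.
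\end{abstract}

\noindent{\bf keywords:} Piecewise linear systems; itinerary synchronization; dynamical networks; grazing; multiscroll attractor.

\section{Introduction}

A simple way to obtain a multiscroll attractor is to cut the phase space by parallel planes and let an unstable affine system act in each slab. The list of slabs visited by an orbit is its itinerary. Anzo-Hern\'andez, Campos-Cant\'on and Nicol \cite{ACN} coupled such systems along unidirectional links and introduced itinerary synchronization, which asks that the nodes eventually produce the same list. In simulations of five nodes coupled through all state variables, they observed it in a ring and in the open ring left by a link attack. The ring followed the node with fewest scrolls, and the open ring followed its leader. Their Proposition 2.12 takes complete synchronization as a hypothesis. The journal version \cite{ACN2} adds a weaker, approximate notion and studies it numerically.

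The rigorous theory for discontinuous nodes does not cover this situation. With linear coupling, DeLellis, di Bernardo and Liuzza \cite{DBL} obtain a bounded synchronization error. Coraggio, DeLellis and di Bernardo \cite{CDB} obtain global convergence to zero by adding a second, discontinuous coupling layer. Coombes and Thul \cite{CT} and Dieci and Elia \cite{DE} extend the master stability function, which tests the local stability of a periodic orbit with generic switching events. For chaotic motion, basins of positive measure are usually obtained from an invariant measure with negative transverse exponents \cite{AYYK}. When there are singularities, that measure must also satisfy integrability conditions near them \cite{KS}. We know of no verification of these conditions for the attractors of \cite{ACN}.

The difficulty is grazing. A chaotic orbit may cross a switching plane with arbitrarily small normal velocity $w$. Such a crossing amplifies errors by a factor of order $1/|w|$. A nearby node may also miss the plane altogether, so convergence of the states does not by itself give equal symbols.

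We prove that linear coupling nevertheless gives both complete and itinerary synchronization along typical orbits (Theorem \ref{main}). The result holds in any dimension, for any number of nodes and for any directed graph with a spanning tree. The orbit must be bounded, have a finite mean number of switchings per unit time, and eventually stay where the vector fields of the nodes agree. The last condition is empty for identical nodes, and Proposition \ref{nec} shows that a condition of this kind is necessary. We assume nothing about how often or how closely the orbit grazes.

The new ingredient is a bound on the derivative of the flow that does not involve the crossing velocities (Proposition \ref{growth}). It comes from a bound on the length of iterated curves, in the spirit of Yomdin's theory for smooth maps \cite{Y}. Our derivatives are unbounded, so we use branched covers and an energy estimate of Chern--Levine--Nirenberg type \cite{CLN}. The passage from this bound to a large basin adapts the Lyapunov--Perron method and the idea of absolute continuity from Pesin theory \cite{KS}. The mean system used below is the emergent or blended dynamics of \cite{PL,LS}.

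Section 2 contains the definitions. Section 3 states and proves the main theorem. Section 4 treats motions along which the nodes differ, and Section 5 lists what remains open.

\section{Mathematical Preliminaries}

\subsection{Networks of PWL systems}

Fix a unit vector $v\in\R^n$ and numbers $\delta_1<\dots<\delta_r$, and put $\delta_0=-\infty$, $\delta_{r+1}=\infty$. The \emph{atoms} are $P_\tau=\{x:\delta_\tau\le v^Tx<\delta_{\tau+1}\}$, and $\kappa(x)=\tau$ on $P_\tau$. Let $\Sigma$ be the union of the switching planes $v^Tx=\delta_j$. The network is
\begin{equation}\label{net}
\dot x_i=Ax_i+B_{i,\kappa(x_i)}-c\sum_{j=1}^N L_{ij}x_j,\qquad i=1,\dots,N,
\end{equation}
where $c>0$ and $L$ is the Laplacian of a weighted directed graph with a spanning tree. Solutions are taken in the sense of Filippov. An atom $P_\tau$ is \emph{shared} if $B_{i,\tau}$ does not depend on $i$.

Let $p$ be the probability vector with $p^TL=0$. For $X=(x_1,\dots,x_N)$ we write
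\[
\|X\|=\max_i|x_i|,\qquad \bar x=\sum_ip_ix_i,\qquad \Pi X=\one\bar x,\qquad E=X-\Pi X,
\]
where $\one y=(y,\dots,y)$. The matrix $L$ acts on the node index and $n\times n$ matrices act on each node, so the two commute. The matrix $e^{-tL}$ is stochastic, and there are $C_L\ge1$ and $0<\lambda\le1$ such that
\begin{equation}\label{lap}
\|e^{-tL}\|=1,\qquad \|e^{-tL}(I-\Pi)\|\le C_Le^{-\lambda t},\qquad t\ge0.
\end{equation}
For the unidirectional ring, $p_i=1/N$ and $\lambda=\min\{1,1-\cos(2\pi/N)\}$. For the open ring led by node 1, $p=(1,0,\dots,0)$ and any $\lambda<1$ will do.

The \emph{mean system} is
\begin{equation}\label{mean}
\dot x=Ax+B_{\kappa(x)},\qquad B_\tau=\sum_ip_iB_{i,\tau}.
\end{equation}
We assume throughout:
\begin{itemize}
\item[(H1)] $v^TB_{i,\tau}=0$ for all $i$ and $\tau$.
\item[(H2)] $v^T$ and $v^TA$ are linearly independent, and no solution of $\dot x=Ax+B_\tau$ is contained in a plane that bounds $P_\tau$.
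\end{itemize}

By (H1), each $v^Tx_i(t)$ is $C^1$. A \emph{contact} of node $i$ is a time with $x_i\in\Sigma$. It is \emph{transversal} if $w=v^T\dot x_i\ne0$. The next lemma is the usual saltation formula (compare \cite{DE}), in a form that allows simultaneous contacts.

\begin{lem}\label{salt}
Suppose that a solution on $[a,b]$ has only transversal contacts, none of them at $a$ or $b$. Then it is determined by $X(a)$, and also by $X(b)$. Near this solution the map $X(a)\mapsto X(b)$ is $C^1$. Its derivative transports $\Xi=(\xi_1,\dots,\xi_N)$ by $\dot\Xi=(A-cL)\Xi$, with the jump
\begin{equation}\label{jump}
\xi_i\mapsto\xi_i+\Delta\,v^T\xi_i/w
\end{equation}
at each contact of node $i$. Here $\Delta$ is the new constant vector of that node minus the old one.
\end{lem}

\begin{proof}
A transversal contact is isolated, and the sign of $w$ determines the atoms before and after it. This gives uniqueness. If the contact times $t_k$ are prescribed, then $X(t)$ is a smooth function of $(t,X(a))$ plus the terms $\int_0^{(t-t_k)_+}e^{s(A-cL)}ds\,\Delta_k$, with $\Delta_k$ placed in the switching node. By (H1), the $v$-components of these terms are $C^1$, with zero derivative at $t=t_k$. The equations for the $t_k$ are therefore $C^1$, and their Jacobian is triangular with the velocities $w$ on the diagonal. The implicit function theorem solves them, with $dt_k=-v^T\xi_i/w$, and this gives \eqref{jump}. No other contacts appear, because the functions $v^Tx_i$ change little in $C^1$.
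\end{proof}

The lemma applies to \eqref{mean}, viewed as a network with one node. We denote its transversal orbits by $\phi_t(z)$ and put $M(t)=D\phi_t(z)$. Since $v^T\Delta=0$, the jumps have determinant one, and
\begin{equation}\label{det}
\det M(t)=e^{t\tr A}.
\end{equation}

\subsection{Regular orbits and exact synchronization}

\begin{defi}
A point $z$ is \emph{$(R,\nu)$-regular} if \eqref{mean} has a solution from $z$ with $|x(t)|\le R$ for $t\ge0$ and $\limsup m(t)/t\le\nu$, where $m(t)$ is the number of contacts in $[0,t]$. It is \emph{regular} if this holds for some finite $R$ and $\nu$.
\end{defi}

\begin{defi}
A solution of \eqref{net} is \emph{exactly synchronized} if there are a time $T$ and a solution $x(t)$, $t\ge T$, of \eqref{mean} such that:
\begin{itemize}
\item[a)] $|x_i(t)-x(t)|\to0$ exponentially for every $i$;
\item[b)] after time $T$ every node runs through the same sequence of atoms as $x$, and the differences between corresponding switching times tend to zero.
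\end{itemize}
We write $\mathcal B_c$ for the set of initial conditions all of whose solutions are exactly synchronized.
\end{defi}

Exact synchronization includes complete synchronization and the itinerary synchronization of \cite{ACN}, with symbols counted from time $T$ and without relabeling.

\medskip
\noindent{\bf Example 1:} The nodes of \cite{ACN} have $n=3$, $v=(1,0,0)^T$, $\delta_j=0.6j-0.9$ for $1\le j\le11$, and
\[
A=\begin{pmatrix}0&1&0\\0&0&1\\-1.5&-1&-1\end{pmatrix},\qquad B_{i,\tau}=(0,0,1.5\,q_{i,\tau})^T.
\]
A node with scroll-degree $\eta_i$ has $q_{i,\tau}=0.6(\min\{10,\max\{\tau,l_i\}\}-1)$, where $l_i=11-\eta_i$. Clearly (H1) holds. Condition (H2) says that $\sum_ip_iq_{i,\tau}$ differs from $\delta_\tau$ and $\delta_{\tau+1}$, which is true for identical nodes on any graph. It is also true, for any scroll-degrees, on open rings and on rings with $N$ odd. In these two cases parity gives
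\begin{equation}\label{odd}
\Big|\sum_ip_iq_{i,\tau_i}-\delta_j\Big|\ge0.3/N\quad\text{for all }\tau_1,\dots,\tau_N\text{ and }j.
\end{equation}

For these nodes, a bounded orbit is regular as soon as its closure avoids the finitely many points $(\delta_j,0,0)$. Indeed, by Rolle's theorem, three contacts with one plane within a time $s$ put the orbit within $O(s)$ of such a point. The definition also allows orbits that accumulate at these points.

\section{Rings and other directed networks}

We write $|\cdot|$ also for Lebesgue (outer) measure.

\begin{thm}\label{main}
Let $G$ be the set of regular points whose orbit, from some time on, visits only shared atoms.
\begin{itemize}
\item[(a)] For each $R$ there is $C_R$, depending only on $R$ and the mean system, with the following property. If
\[
c\lambda\ge C_R(1+\nu),
\]
then $\one z$ is a Lebesgue density point of $\mathcal B_c$ for almost every $(R,\nu)$-regular $z$ whose orbit visits only shared atoms.
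\item[(b)] Let $W\subset\R^{nN}$ be a measurable set of finite measure with $\bar x\in G$ for all $X\in W$. Then $|W\setminus\mathcal B_c|\to0$ as $c\to\infty$.
\item[(c)] Suppose that node 1 receives no link, as in the open ring. For almost every $z\in G$ and every $R'$ there is $c^*$ such that, for all $c\ge c^*$, every $X$ with $x_1=z$ and $\|X\|\le R'$ belongs to $\mathcal B_c$.
\end{itemize}
\end{thm}

In (b) and (c) the nodes may start far apart and in different atoms. For identical nodes, $G$ is the set of all regular points.

\subsection{Dynamics of the mean system}

In this subsection the constants depend only on $R$ and on \eqref{mean}. We measure the distance from grazing by
\[
\theta(x)=\min_j\max\{|v^Tx-\delta_j|,\,|v^TAx|\}.
\]
The first lemma is a standard Borel--Cantelli argument.

\begin{lem}\label{clear}
Let $\gamma_0=|\tr A|+1$. For almost every $z$ with a solution bounded by $R$, there is $K$ such that $\theta(x(t))\ge K^{-1}e^{-\gamma_0t}$ for all $t\ge0$. In particular, this solution is transversal and unique.
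\end{lem}

\begin{proof}
Let $k\ge1$ and $0<\epsilon<1$. Consider the points $z\notin\Sigma$ for which such a solution has $\theta\le\epsilon$ at some time in $[0,k]$. Round the first such time down to a multiple $j\epsilon$ of $\epsilon$. The orbit is transversal up to $j\epsilon$, and $\theta(\phi_{j\epsilon}(z))\le C\epsilon$. By (H2), the set $\{\theta\le C\epsilon,\ |x|\le R\}$ has measure $O(\epsilon^2)$. On the points with transversal orbits, $\phi_t$ is injective, and off a null set it is a local diffeomorphism with Jacobian \eqref{det}. Summing over $j$, the points considered have measure at most $Cke^{k|\tr A|}\epsilon$. For $\epsilon=e^{-\gamma_0k}$ this is summable in $k$. Hence, for almost every $z$ and all large $k$, $\theta>e^{-\gamma_0k}$ on $[0,k]$.
\end{proof}

The lemma allows each single jump near time $t$ to have size $e^{\gamma_0t}$. Multiplying these bounds along a regular orbit gives only $\|M(t)\|\le Ke^{Ct^2}$, which no constant coupling can offset. The next result removes this loss.

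\begin{prop}\label{growth}
There is $C_0$ such that, for almost every $z$ with a solution bounded by $R$, there is $K$ with
\[
\|M(t)\|\le Ke^{C_0(t+m(t))}\qquad\text{for all }t\ge0.
\]
\end{prop}

\begin{proof}
Let $\Omega$ be the set of points $z\notin\Sigma$ whose orbit is transversal and bounded by $R$. By Lemma \ref{clear} it suffices to treat $\Omega$.

\emph{Step 1: moves and boxes.} Cut an orbit into moves. A move ends at the next contact, or after time 1 if no contact has occurred by then. Let $u_\ell\in(0,1]$ be the duration of move $\ell$ and $y_\ell$ its endpoint, with $y_0=z$. Let $\phi^\tau$ be the flow of $\dot x=Ax+B_\tau$, which is entire in time and state. For a move in $P_\tau$,
\[
y_{\ell+1}=\phi^\tau_{u_{\ell+1}}(y_\ell),\qquad \Phi(y_\ell,u_{\ell+1})=0,
\]
where $\Phi(y,u)$ is either $u-1$ or $v^T\phi^\tau_u(y)-\delta_j$ for a plane bounding $P_\tau$. There are finitely many types $(\tau,\Phi)$. By transversality the root $u_{\ell+1}$ is simple. Keeping the types fixed, $(y_\ell,u_\ell)$ therefore continues analytically near each $z\in\Omega$. Its derivatives refer to this continuation.

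By (H2), $\Phi(y,\cdot)\not\equiv0$ for real $y$. So each real zero of $\Phi$ is the center of a box $O\times J$, with $O\subset\C^n$ a ball and $J\subset\C$ a disc, such that $\Phi\ne0$ on $O\times\partial J$. By the argument principle, the number of zeros of $\Phi(y,\cdot)$ in $J$ is constant for $y\in O$. Let $O'$ be the concentric ball of half the radius. For each type, cover the compact set of real zeros with $|y|\le R$, $0\le u\le1$ by finitely many sets $O'\times J$.

Let $k_0$ be the total number of boxes and $d_0$ the largest number of zeros. Let $R_1\ge3R$ bound $|(\phi_u^\tau(y),u)|$ on all boxes. For each box fix $\psi\in C_c^\infty(O)$ with $0\le\psi\le1$ and $\psi=1$ on $O'$. Assign to each move the first box of its type whose set $O'\times J$ contains it. The first $\ell$ moves then define a word $\alpha$, and there are at most $k_0^\ell$ words.

\emph{Step 2: two inequalities.} Let $S$ be a Riemann surface and $\chi\in C_c^\infty(S)$ be real. The energy $\mathcal E(\chi)=\int_S|\nabla\chi|^2$ is conformally invariant, as are the integrals below. Let $g$ be harmonic, possibly vector valued, with $|g|\le R_1$. Integration by parts gives $\int\chi^2|\nabla g|^2\le2R_1\int|\chi||\nabla\chi||\nabla g|$. This yields Caccioppoli's inequality
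\begin{equation}\label{cac}
\int_S\chi^2|\nabla g|^2\le4R_1^2\,\mathcal E(\chi).
\end{equation}
If $g$ is real valued, then $|g|$ is subharmonic and its distributional Laplacian is a positive measure $\mu_g$. By Cauchy--Schwarz and \eqref{cac},
\begin{equation}\label{riesz}
\int_S\chi^2\,d\mu_g=-2\int_S\chi\,\nabla\chi\cdot\nabla|g|\le4R_1\,\mathcal E(\chi).
\end{equation}

\emph{Step 3: a surface for each word.} Fix a coordinate vector $e$ and a line $z=z_0+se$, with $z_0\perp e$ and $|z_0|\le R$. Let $I_\alpha$ be the set of real $s$ for which $z\in\Omega$ has the word $\alpha$, of length $\ell$. We construct a Riemann surface $S$, possibly disconnected, holomorphic maps $s:S\to\C$ and $F=(y,u):S\to\C^{n+1}$, and $\chi\in C_c^\infty(S)$, such that:
\begin{itemize}
\item[(i)] $|F|\le R_1$ and $\mathcal E(\chi)\le C_1^{\ell+1}$;
\item[(ii)] above each point of $I_\alpha$ there is a point of $S$ near which $s$ is a local coordinate, $\chi=1$ and $F=(y_\ell,u_\ell)$.
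\end{itemize}
For the empty word take $S=\{|s|<2R\}$, $F=(z_0+se,0)$, and $\chi=1$ on $|s|\le3R/2$.

To append a box $O\times J$ of type $(\tau,\Phi)$, let $S^0=\{q\in S:y(q)\in O\}$. Let $S'$ be the normalization of the analytic curve
\[
\{(q,u')\in S^0\times J:\ \Phi(y(q),u')=0\}.
\]
The projection $\pi:S'\to S^0$ is proper, because $\Phi\ne0$ on $O\times\partial J$, and it has at most $d_0$ sheets. Put
\[
s'=s\circ\pi,\qquad F'=\big(\phi^\tau_{u'}(y\circ\pi),u'\big),\qquad \chi'=\big(\chi\cdot\psi(y)\big)\circ\pi.
\]
The function $\chi\cdot\psi(y)$ has compact support in $S^0$, so $\chi'$ has compact support. Conformal invariance and \eqref{cac} give
\[
\mathcal E(\chi')\le d_0\,\mathcal E\big(\chi\cdot\psi(y)\big)
\le2d_0\big(1+4R_1^2\|\nabla\psi\|_\infty^2\big)\,\mathcal E(\chi).
\]
This preserves (i) for a suitable $C_1$. Near a simple root the curve is a graph over $S^0$, and $\psi=1$ on $O'$. This preserves (ii).

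\emph{Step 4: length.} Let $f$ be a component of $F$ and $g=\operatorname{Im}f$. Near a point given by (ii), $f$ is real for real $s$. Where $df/ds\ne0$, the measure $\mu_g$ is then $2|df/ds|\,ds$ on the real axis. Distinct values of $s$ give distinct points of $S$, so \eqref{riesz} yields
\[
\int_{I_\alpha}|df/ds|\,ds\le2R_1C_1^{\ell+1}.
\]
Sum over components and words, integrate over $z_0$, and sum over $e$. We obtain
\[
\int_\Omega\|D(y_\ell,u_\ell)\|\,dz\le C_2^{\ell},\qquad \ell\ge1,
\]
with $C_2\ge1$. Hence $\sum_\ell(2C_2)^{-\ell}\|D(y_\ell,u_\ell)\|$ is finite almost everywhere on $\Omega$.

Let $T_\ell=u_1+\dots+u_\ell$. During move $\ell+1$ we have $\phi_t(z)=\phi^\tau_{t-T_\ell}(y_\ell)$, so
\[
M(t)=e^{(t-T_\ell)A}\big(Dy_\ell-(Ay_\ell+B_\tau)DT_\ell\big).
\]
Thus $\|M(t)\|\le K(2C_2)^\ell$. Since $\ell\le t+m(t)$, the proof is complete.
\end{proof}

\begin{defi}
Let $K,\gamma\ge1$ and $\omega(t)=Ke^{\gamma t}$. A point $z$ with orbit bounded by $R$ is \emph{$(K,\gamma)$-tame} if $\operatorname{dist}(z,\Sigma)\ge1/K$ and
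\[
\theta(\phi_t(z))\ge1/\omega(t),\qquad \|M(t)^{\pm1}\|\le\omega(t)\qquad\text{for all }t\ge0.
\]
\end{defi}

Tameness persists when $K$ increases. By \eqref{det}, $\|M^{-1}\|\le e^{t|\tr A|}\|M\|^{n-1}$. Lemma \ref{clear} and Proposition \ref{growth} therefore give a constant $C_3\ge1$ such that
\begin{equation}\label{tame}
\begin{array}{c}
\text{almost every $(R,\nu)$-regular point is $(K,\gamma)$-tame}\\
\text{for some $K$, with $\gamma=C_3(1+\nu)$.}
\end{array}
\end{equation}

\subsection{The network near a tame orbit}

Fix $R$ and $\gamma$. Let $\Lambda_K$ be the set of $(K,\gamma)$-tame points whose orbit visits only shared atoms. Constants may now depend on the network, $R$ and $\gamma$, but not on $K$ or $c$. We take $K$ larger than such a constant, and we assume $c\lambda\ge13\gamma$. In particular $c\ge1$.

Let $z\in\Lambda_K$ and $x(t)=\phi_t(z)$, so that $\one x(t)$ solves \eqref{net}. Let $t_k$ be its contacts, and put
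\[
\omega_k=\omega(t_k),\qquad h_k=c^{-1}\omega_k^{-7},\qquad t_k^\pm=t_k\pm h_k,\qquad \rho(t)=c^{-1}\omega(t)^{-10}.
\]
We call $(t_k^-,t_k^+)$ a \emph{window}, and $\T$ is the set of times $t\ge0$ outside the windows. For a solution $X$ put $Y=X-\one x$ and $U=M(t)^{-1}Y$. The \emph{tube} is the region $\|U(t)\|\le\rho(t)$, $t\in\T$.

\begin{lem}\label{normal}
There are maps $g_k$ on the balls $\|U\|\le\rho(t_k^-)$, with $g_k(0)=0$ and $\sum_k\Lip g_k\le1/K$, such that inside the tube \eqref{net} is equivalent to
\begin{equation}\label{kick}
U(t)=e^{-ctL}U(0)+\sum_{t_k^-<t}e^{-c(t-t_k^-)L}g_k\big(U(t_k^-)\big),\qquad t\in\T.
\end{equation}
A solution in the tube is unique. Each of its nodes crosses $\Sigma$ exactly once in each window, and lies in the atom of $x(t)$ for $t\in\T$. In the $k$-th window, $\|Y(t)\|\le C\omega_k\|Y(t_k^-)\|$.
\end{lem}

\begin{proof}
The normal velocity $w(t)=v^TAx(t)$ is Lipschitz. So there is $\sigma>0$ with this property: if $|w(t)|\ge1/\omega(t)$, then $|w|\ge1/(2\omega(t))$ within time $\sigma/\omega(t)$ of $t$. Tameness gives $|w(t_k)|\ge1/\omega_k$. Decreasing $\sigma$ to account for the distance between planes, we get $t_{k+1}-t_k\ge\sigma/\omega_k$. Hence the windows are disjoint, and
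\begin{equation}\label{sum}
\sum_k\omega_k^{-3}\le C\int_0^\infty\omega^{-2}\,dt\le CK^{-2}.
\end{equation}
Also $t_1^->0$, because $\operatorname{dist}(z,\Sigma)\ge1/K$.

\emph{Outside the windows.} Suppose $\operatorname{dist}(x(t),\Sigma)\le c^{-1}\omega(t)^{-9}$. Then $|w(t)|\ge1/\omega(t)$, so in one time direction the orbit moves monotonically to the plane and reaches it within time $2c^{-1}\omega(t)^{-8}$. It cannot reach time $0$ first, again because $\operatorname{dist}(z,\Sigma)\ge1/K$. So $t$ lies in a window. For $t\in\T$ we therefore have $\operatorname{dist}(x(t),\Sigma)>\omega\rho\ge\|Y\|$ in the tube. All nodes are then in the atom of $x(t)$, and $\dot U=-cLU$.

\emph{Inside a window.} Write $\omega,h,w$ for $\omega_k,h_k,w(t_k)$, and let $\|U(t_k^-)\|\le\rho(t_k^-)$. Since $\dot Y=(A-cL)Y+O(1)$, we have $\|Y\|=O(h)$ in the window. Hence, with $\delta_j$ the threshold being crossed,
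\[
v^T\dot x_i=w+O(\omega^{-7}),\qquad v^Tx_i(t_k^-)-\delta_j=-wh+O(h\omega^{-2}).
\]
As $|w|\ge1/\omega$, each node crosses exactly once, transversally, and Lemma \ref{salt} applies.

Take a variation with $\|\Xi(t_k^-)\|=1$, and let $b=\sup\|\Xi\|$ over the window. Its continuous drift is $O(chb)=O(\omega^{-7}b)$. Each $\xi_i$ jumps once, and $v^T\xi_i$ does not jump. So $b\le C\omega(1+\omega^{-7}b)$, that is, $b\le C\omega$. Integrating along the segment from $0$ to $Y(t_k^-)$ gives the stated bound on $Y$. The drift is now $O(\omega^{-6})$, and the reciprocal crossing velocities are $1/w+O(\omega^{-5})$. So the derivative of $Y(t_k^-)\mapsto Y(t_k^+)$ is
\[
I+\Delta v^T/w+O(\omega^{-5}).
\]
The same formula holds for $M(t_k^+)M(t_k^-)^{-1}$. Consequently the derivative of $U(t_k^-)\mapsto U(t_k^+)$ is $I+O(\omega^{-3})$. Define $g_k$ by
\[
U(t_k^+)=e^{-2chL}\big(U(t_k^-)+g_k(U(t_k^-))\big).
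\]
Then $g_k(0)=0$ and $\Lip g_k\le C\omega_k^{-3}$. Now \eqref{sum} bounds the sum, and \eqref{kick} follows by induction on $k$.
\end{proof}

One consequence will be used twice. Let $Z$ be the difference of two solutions of \eqref{kick} in the tube up to time $T$, with $Z(0)$ of the form $\one\zeta$. Since $e^{-ctL}$ fixes $Z(0)$, we have $\|Z(t)-Z(0)\|\le K^{-1}\sup\|Z\|$, and so
\begin{equation}\label{drift}
\|Z(t)-Z(0)\|\le2\|Z(0)\|/K,\qquad t\in\T,\ t\le T.
\end{equation}

\begin{lem}\label{stable}
For each $z\in\Lambda_K$ and each $E$ with $\Pi E=0$ and $\|E\|\le c^{-1}K^{-16}$, there is $H(z,E)\in\R^n$ such that $\one H(z,E)+E\in\mathcal B_c$. Moreover $H(z,0)=z$, and $H(z,E)-z$ is Lipschitz in $(z,E)$ with constant $C/K$. If node 1 receives no link, then $H(z,E)=z$.
\end{lem}

\begin{proof}
\emph{Construction.} With $g_k$ evaluated at $U(t_k^-)$, consider
\[
U(t)=e^{-ctL}E+\sum_{t_k^-<t}e^{-c(t-t_k^-)L}(I-\Pi)g_k-\sum_{t_k^-\ge t}\Pi g_k,\qquad t\in\T.
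\]
Use the norm $\sup_\T e^{c\lambda t}\|U(t)\|$. The ball of radius $2C_L\|E\|$ lies in the tube. By \eqref{lap}, the right side maps this ball into itself and has Lipschitz constant $C_L/K\le1/2$. Its fixed point satisfies \eqref{kick}, with $U(0)=E-\sum_k\Pi g_k$. Define $H$ by $\one(H-z)=-\sum_k\Pi g_k$.

By Lemma \ref{normal}, the corresponding solution is unique, its nodes have the itinerary of $z$, and
\begin{equation}\label{decay}
\|Y(t)\|\le C\omega(t)^2e^{-c\lambda t}\|E\|\qquad\text{for all }t\ge0.
\end{equation}
So it is exactly synchronized. The fixed point is $2C_L$-Lipschitz in $E$, so $H$ is $2C_L/K$-Lipschitz in $E$, and $H(z,0)=z$.

If node 1 receives no link, the first component of $g_k(U)$ vanishes when that of $U$ does. The functions with zero first component then form an invariant closed set, on which $\Pi g_k=0$. Hence $H=z$.

\emph{Dependence on $z$.} Let $z'\in\Lambda_K$, $d=|z'-z|>0$, $H=H(z,E)$ and $H'=H(z',E)$. If $4d>\rho(0)$, then $|H-z|+|H'-z'|\le4C_L\|E\|/K\le d/K$, as required. Otherwise choose $T\in\T$ with $4d\le\rho(T)\le8d$.

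We use the coordinates $U$ of the point $z$ for three solutions. Let $U^1$, $U^2$ and $U^3$ start at $\one H+E$, $\one H'+E$ and $\one z'$, respectively. Applying \eqref{decay} to $z$ and to $z'$, and using $c\lambda\ge13\gamma$, we get
\[
\|U^1(t)\|+\|U^2(t)-U^3(t)\|\le C\omega(t)^3e^{-13\gamma t}c^{-1}K^{-16}\le\rho(t)/K^2 .
\]
By \eqref{drift}, $\|U^3\|\le2d$ as long as $U^3$ is in the tube. Since $2d\le\rho/2$ up to time $T$, all three solutions stay in the tube up to $T$. Apply \eqref{drift} to $U^3$ and to $U^2-U^1$, and compare them at time $T$:
\[
|(H'-H)-(z'-z)|\le\frac{2|H'-H|}{K}+\frac{8d}{K^2}+\frac{2d}{K}.
\]
For large $K$ this bounds the left side by $5d/K$.
\end{proof}

\subsection{The initial transient}

Call $X^0$ \emph{generic} if each function $s\mapsto v^T(e^{-sL}X^0)_i-\delta_j$, $s\ge0$, is nonzero at $0$ and has only simple zeros. Adding $a\one v$ to $X^0$ adds the constant $a$ to these functions. By the theorems of Sard and Fubini, almost every $X^0$ is generic.

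\begin{lem}\label{trans}
Let the orbit of $z$ be transversal on $[0,T]$, with $z,\phi_T(z)\notin\Sigma$. It may visit atoms that are not shared.
\begin{itemize}
\item[(i)] As $c\to\infty$, $X(T)-\one\phi_T(\bar x(0))\to0$, uniformly over the solutions with $X(0)$ in a bounded set and $\bar x(0)$ near $z$. If the atom of $\phi_T(z)$ is shared, then $E(T)$ is uniformly exponentially small in $c$.
\item[(ii)] Let $X^0$ be generic with mean $z$, and let $\epsilon>0$. There is a ball $V$ around $X^0$ such that, for all large $c$, the map $F_c:X(0)\mapsto X(T)$ is well defined and $C^1$ on $V$, with $\|DF_c-M(T)\Pi\|\le\epsilon$.
\end{itemize}
\end{lem}

\begin{proof}
(i) From $\dot E=(A-cL)E+O(1)$ and \eqref{lap} we get
\begin{equation}\label{Ebound}
\|E(t)\|\le C(e^{-c\lambda t}+1/c),\qquad 0\le t\le T.
\end{equation}
The means satisfy $\dot{\bar x}=A\bar x+\sum_ip_iB_{i,\kappa(x_i)}$ and are uniformly Lipschitz. Any uniform limit of them, as $c\to\infty$, satisfies $v^T\dot x=v^TAx$ everywhere and solves \eqref{mean} off $\Sigma$. By transversality it is the orbit of its initial point. The Arzel\`a--Ascoli theorem gives the first claim. For large $c$, all nodes thus lie in the atom of $\phi_T(z)$ during a fixed interval ending at $T$. If that atom is shared, then $\dot E=(A-cL)E$ on this interval, which gives the second claim.

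(ii) It suffices to show that, whenever $c\to\infty$ and $X(0)\to X^0$, the solutions are eventually transversal and $DF_c\to M(T)\Pi$.

We have $\|X(t)-e^{-ctL}X(0)\|\le Ct$. So there are fixed $s_0$ and $t_0>0$ such that all nodes lie in the interior of the atom of $z$ for $s_0/c\le t\le t_0$. In the time $s=ct\in[0,s_0]$, the functions $v^Tx_i$ converge in $C^1$ to $v^T(e^{-sL}X^0)_i$. By genericity the number of contacts there is bounded, and each has $|w|\ge c/C$. Their jumps are $I+O(1/c)$, so the derivative at time $t_0$ tends to $e^{t_0A}\Pi=M(t_0)\Pi$.

By (H1), $\frac{d}{dt}v^TE=-cL\,v^TE+v^TAE$. With \eqref{Ebound} this gives $v^TE=O(c^{-2})$ on $[t_0,T]$. Hence $v^T\dot x_i\to v^TA\phi_t(z)$ uniformly there. Each node therefore has exactly one contact near each contact $t_k$ of the mean orbit, and no others. Its time tends to $t_k$ and its velocity to the velocity $w_k$ of that orbit.

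Suppose that a variation is $\one\xi+o(1)$ just before such a group of contacts. It stays bounded during the group, which lasts a time $o(1)$. The numbers $v^T\xi_i$ do not jump, and $\frac{d}{dt}v^T\Xi=-cL\,v^T\Xi+O(1)$. So they all remain $v^T\xi+o(1)$. The mean of $\Xi$ is unaffected by the coupling, and it changes by $\sum_ip_i\Delta_i\,v^T\xi/w_k+o(1)$. In the limit this is the jump of the mean system. Between groups, over a time $t$ bounded below, the propagator is $e^{tA}\Pi+o(1)$. Induction on $k$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

(a) Take $C_R=13C_3$. By \eqref{tame} and the Lebesgue density theorem, almost every $z$ in question is a density point of a compact set $Q$ contained in some $\Lambda_K$. Given $\epsilon>0$, increase $K$ until $H(y,E)-y$ is $\epsilon$-Lipschitz. Let $\|E\|\le a\le c^{-1}K^{-16}$. Then $H(\cdot,E)$ maps $Q\cap\{|y-z|\le(1-\epsilon)a\}$ into $\{|y-z|\le a\}$. It multiplies distances by at least $1-\epsilon$, hence measures by at least $(1-\epsilon)^n$. By Lemma \ref{stable} and Fubini's theorem, a compact subset of $\mathcal B_c$ fills a fraction at least $(1-\epsilon)^{2n}-o(1)$ of the box $\{|\bar x-z|\le a,\ \|E\|\le a\}$ as $a\to0$. Since $\epsilon$ is arbitrary, the density is one.

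\smallskip
(c) By \eqref{tame}, almost every $z\in G$ is tame. Choose a rational $T>0$, with $\phi_T(z)\notin\Sigma$, after which the orbit visits only shared atoms. Then $\phi_T(z)\in\Lambda_K$ for suitable $R$, $\gamma$ and large $K$. The leader satisfies $x_1(T)=\bar x(T)=\phi_T(z)$. By Lemma \ref{trans}(i), for all large $c$ every solution under consideration has $\|E(T)\|\le c^{-1}K^{-16}$. The last statement of Lemma \ref{stable} applies.

\smallskip
(b) Almost every $X\in W$ is generic, and its mean $z$ admits a rational $T$ and integers $R,\gamma,K$ with $\phi_T(z)\in\Lambda_K$, as above. By countable additivity and inner regularity, we may assume that $W$ is compact, that all its points are generic, and that $T,R,\gamma,K$ are fixed. Let $Q$ be the compact set of means of points of $W$. The matrices $M(T)^{\pm1}$ are bounded on $Q$, and the constants below may depend on this bound.

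Given a small $\epsilon>0$, increase $K$ until $H(y,E)-y$ is $\epsilon$-Lipschitz. Fix $X^0\in W$, with its matrix $M(T)$ and the ball $V$ of Lemma \ref{trans}. In the coordinates $(\bar x,E)$, take a closed box $V'\times V''$ centered at $X^0$ and interior to $V$, so small that $\|D\phi_T-M(T)\|\le\epsilon$ on $V'$.

Fix $E\in V''$ and write $F_c(\one\xi+E)=\one\bar F(\xi)+\tilde F(\xi)$, with $\Pi\tilde F=0$. For large $c$, Lemma \ref{trans}(i) gives $\|\tilde F\|\le c^{-1}K^{-16}$. For $\zeta\in Q\cap V'$ and $y=\phi_T(\zeta)$, consider the equation
\begin{equation}\label{match}
\bar F(\xi)-\big[H(y,\tilde F(\xi))-y\big]=y .
\end{equation}
By Lemma \ref{stable}, any solution $\xi$ has $\one\xi+E\in\mathcal B_c$. The left side is $M(T)\xi$ plus a $C\epsilon$-Lipschitz function of $(\xi,y)$. At $\xi=\zeta$ the equation holds up to an error that tends to zero uniformly as $c\to\infty$. The contraction principle gives a solution $\xi=\Theta(\zeta)$, continuous also in $E$, with $\Theta(\zeta)\to\zeta$ uniformly. Subtracting two copies of \eqref{match} shows that $\Theta-\mathrm{id}$ is $C\epsilon$-Lipschitz.

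Thus $\Theta(Q\cap V')$ has measure at least $(1-C\epsilon)^n|Q\cap V'|$, and it lies in a shrinking neighborhood of the compact set $Q\cap V'$. So it covers $Q\cap V'$ up to measure $C\epsilon|V'|+o(1)$. Integrating over $E$,
\[
\limsup_{c\to\infty}\big|(W\setminus\mathcal B_c)\cap(V'\times V'')\big|\le C\epsilon\,|V'\times V''|.
\]
By Vitali's covering theorem, finitely many disjoint such boxes, of total measure at most $|W|+1$, cover $W$ up to measure $\epsilon$. Letting $\epsilon\to0$ proves (b). \qed

\section{Nodes with different scroll-degrees}

\subsection{Visits to atoms that are not shared}

The restriction to shared atoms reflects an obstruction that is present at every coupling strength.

\begin{prop}\label{nec}
If a solution of \eqref{net} has $E(t)\to0$, then no limit point of $\bar x(t)$, as $t\to\infty$, is interior to an atom that is not shared.
\end{prop}

\begin{proof}
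Suppose a limit point is interior to $P_\tau$. Then there are arbitrarily late intervals of a fixed length $s>0$ on which all nodes lie in $P_\tau$. Integrate the equation for $x_i-x_j$ over them. All terms tend to zero except $s(B_{i,\tau}-B_{j,\tau})$, so $P_\tau$ is shared.
\end{proof}

In that case an approximate statement survives. It bounds the total duration of spikes like those in the error signals of \cite{ACN}.

\begin{prop}\label{approx}
Consider the nodes of Example 1, with any scroll-degrees, on an open ring or on a ring with $N$ odd. There is $C$ such that the following holds for all large $c$. If a solution has at most $\nu t+o(t)$ contacts in $[0,t]$, then
\[
\limsup_{t\to\infty}\frac1t\,\big|\{s\le t:\ \kappa(x_i(s))\ne\kappa(x_j(s))\text{ for some }i,j\}\big|\le\frac{C(1+\nu)}{c}.
\]
On the ring the contacts of all nodes are counted. On the open ring only those of the leader are counted, so there $\nu$ does not depend on $c$.
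\end{prop}

\begin{proof}
For $c\lambda\ge2\|A\|$, \eqref{lap} gives $\limsup\|E\|\le C/c$. With superscripts for coordinates, $\dot E^{(k)}=-cLE^{(k)}+E^{(k+1)}$ for $k=1,2$. Hence $\limsup\|E^{(1)}\|\le C/c^3$. At late times the symbols can therefore differ only if $|f|\le Cc^{-3}$ for one of the functions $f=\bar x^{(1)}-\delta_j$.

Between counted contacts, $f'''+f''+f'+1.5f$ is a constant, of modulus at least $0.45/N$ by \eqref{odd}. So $(f,f',f'',f''')$ solves a fixed homogeneous linear system and has maximum norm at least some $a>0$. Cut $[0,t]$ at these contacts and then into pieces of at most a fixed small length. For large $t$ there are at most $C(1+\nu)t$ pieces, and on each of them $|f^{(k)}|\ge a/2$ for one $k\le3$. If $k=0$, the piece contributes nothing for large $c$. Otherwise we use the sublevel estimate \cite{CCW}: if $|f^{(k)}|\ge a/2$ on an interval, the set where $|f|\le\epsilon$ has measure at most $C_k(\epsilon/a)^{1/k}$. So each piece contributes at most $C/c$.
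\end{proof}

\subsection{Which node governs the network}

After a link attack the mean system is the leader. On a ring it is the average of all nodes. That average agrees with the node of smallest scroll-degree on the shared atoms, so for motions that end there Theorem \ref{main} proves the dominance observed in \cite{ACN}. Elsewhere, Lemma \ref{trans}(i) shows that on bounded time intervals a strongly coupled ring follows the average.

\medskip
\noindent{\bf Example 2:} For a ring of the nodes of Example 1, the mean system has an equilibrium inside $P_\tau$, $1\le\tau\le10$, exactly when
\[
\frac1N\sum_i\max\{l_i-\tau,0\}<\frac12 .
\]
For large $c$ the network then has an equilibrium with all nodes in $P_\tau$, because the linear equations for it give the same mean and $E=O(1/c)$. The scroll-degrees $10,5,3,8,6$ used in \cite{ACN} give five such scroll centers, at $3.24$, $3.72$, $4.2$, $4.8$ and $5.4$, although the smallest node has three. One node of degree 3 with fourteen of degree 10 leaves all ten. This counts centers and does not say which of them an attractor visits.

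In that five-node ring the shared atoms are those with $\tau\ge8$. The run in \cite[Example 4]{ACN} also visits $P_7$. If these visits recur with depth bounded below, Proposition \ref{nec} shows that the complete synchronization reported there is only approximate. Such a run falls under Proposition \ref{approx} and not under Theorem \ref{main}.

\section{Conclusions}

Linear coupling through all state variables produces exact itinerary synchronization along typical regular orbits that end in shared atoms. This holds on rings, on open rings and on every directed graph with a spanning tree, and it needs no hypothesis on grazing. The local threshold is linear in the switching rate and, for a ring, of order at most $N^2$.

Several questions remain. We have not computed $C_R$, so we make no claim about the value $c=10$ used in simulations. We have not proved that the multiscroll systems of Example 1 have bounded orbits on a set of positive measure; for this we rely on the numerical evidence in \cite{ACN}. We do not know whether almost every bounded orbit of these systems has a finite switching rate. Finally, the proof uses that the coupling commutes with $M(t)$, so it does not cover coupling through only some of the state variables.

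\end{document}
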